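\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\hs{\widehat\sigma}
\def\dimh{\dim_{\mathrm H}}
\def\lmin{\underline\ell}
\def\lmax{\overline\ell}

\title[Linear recurrence and typical leaves]{Linear recurrence and typical leaves\\ of a measured foliated 2-complex of thin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dynnikov and Skripchenko proved that almost every leaf of a cooriented self-similar foliated 2-complex of thin type has one end. We obtain this conclusion assuming only that the cores of the leaves are linearly recurrent. This is the exact threshold: every superlinear bound on the recurrence function is satisfied by a complex of three bands in which almost every leaf has two ends. We also show that the Hausdorff dimensions of the union of the cores, over all linearly recurrent complexes of thin type with at most $r\geqslant3$ independent periods, form exactly the interval $\bigl(1+\frac1{r-1},2\bigr]$.
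\end{abstract}

\maketitle

\section{Introduction}

Foliated 2-complexes of thin type were discovered by G.\,Levitt \cite{lev}. They form one of the cases in the Rips classification \cite{bf,glp}, and they describe the chaotic regime in Novikov's problem on plane sections of 3-periodic surfaces \cite{dyn}. In that problem the number of components of a typical section is governed by the number of ends of a typical leaf.

By results of M.\,Bestvina and M.\,Feighn \cite{bf} and D.\,Gaboriau \cite{gab}, a complex of thin type has uncountably many one-ended leaves, uncountably many two-ended ones, and only finitely many others. Which kind is typical for the transverse measure depends on the complex. The main theorem of I.\,Dynnikov and A.\,Skripchenko \cite[Theorem~1]{ds} concerns cooriented complexes whose associated oriented $\mathbb R$-tree is self-similar. It says that almost every leaf is then one-ended, and that the union of the cores of the leaves has Hausdorff dimension in $(1,2)$. For trees of fully irreducible automorphisms, closely related results are due to T.\,Coulbois \cite{cou} and to M.\,Handel and L.\,Mosher \cite{hm}. Complexes whose typical leaves are two-ended are constructed in \cite{ds,ds2}, by means of spirals with an unbounded number of turns.

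Self-similarity is a rigid hypothesis, analogous to periodicity of a continued fraction. We replace it by the analogue of bounded partial quotients. Follow the core of a two-ended leaf and record its jumps between successive visits to a transversal arc. Let $R(n)$ be the recurrence function of this sequence, and call the complex \emph{linearly recurrent} if $R(n)=O(n)$ for a suitable arc. Our results are as follows.

\begin{enumerate}
\item In a linearly recurrent complex of thin type, cooriented or not, almost every leaf is one-ended. If the periods form a group of rank $r$, then the union of the cores has Hausdorff dimension greater than $1+1/(r-1)$ (Theorem~\ref{main}). The complexes of \cite[Theorem~1]{ds} are linearly recurrent (Proposition~\ref{selfsimilar}).
\item The hypothesis cannot be relaxed to $R(n)\leqslant nh(n)$ for any function $h$ tending to infinity. This remains so for three bands and with a bound on the number of turns of all spirals in the cores (Theorem~\ref{twoends}).
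\item The dimension estimate cannot be improved. Every value in $(1+1/(r-1),2]$ occurs (Theorem~\ref{range}). In particular, the strict upper bound of \cite{ds} does not extend to the linearly recurrent case.
\end{enumerate}

The last fact shows that the method of \cite{ds}, in which a periodic Rips machine loses area at an exponential rate, cannot prove (1). We argue with the order of the cores along a transversal. In every complex of thin type, the overlaps between diverging bundles of cores have summable widths. On the other hand, at infinitely many scales some bundle is entirely covered by two such overlaps, since otherwise the cores would be the orbits of an interval exchange. This gives a series test for one-endedness (Proposition~\ref{series}), which linearly recurrent complexes always pass. We do not claim that the test is also necessary.

Linear recurrence of sequences goes back to F.\,Durand, B.\,Host, and C.\,Skau \cite{dhs}. For one family of interval translation maps it was characterized by H.\,Bruin and S.\,Radinger \cite{br}. The use of return times to bound dimension from below is due to M.\,Boshernitzan \cite{bos}. The exponent $1/2$ that corresponds to $r=3$ is also the sharp bound for the lower box dimension of $\alpha\beta$-sets, by D.-J.\,Feng and Y.\,Xiong \cite{fx} and M.\,Hochman \cite{hoc}. For Hausdorff dimension some hypothesis is needed, as H.\,Bruin and S.\,Troubetzkoy \cite{bt} have examples in which the cores meet a transversal in a set of dimension zero.

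Section~\ref{prelim} sets up the coding of the cores. Section~\ref{lr} contains the proof of the main theorem, and Section~\ref{ss} treats self-similar complexes. The examples are constructed in Section~\ref{examples}.

\section{Preliminaries}\label{prelim}

\subsection{Unions of bands of thin type}

\emph{A union of bands} $Y$ consists of a finite union $D$ of disjoint closed intervals and finitely many bands $[a,b]\times[0,1]$ whose horizontal sides, \emph{the bases}, are glued isometrically to subintervals of $D$. The vertical arcs of the bands assemble into \emph{leaves}. A leaf is \emph{regular} if it contains no vertical side of a band and no endpoint of $D$. The measure of a union of leaves is the Lebesgue measure of its intersection with $D$. Lebesgue measure is denoted by $|\cdot|$. Degenerate bands and isolated points of $D$ lie in finitely many leaves and are disregarded.

If all gluing maps preserve orientation, $Y$ is \emph{cooriented} and carries the closed 1-form $dx$. This is the setting of \cite{ds}, where an arbitrary finite 2-complex with a closed 1-form is replaced by \emph{a model}, a cooriented union of bands that differs from it only along finitely many leaves. \emph{The rank} of $Y$ is the rank of the group of periods of $dx$, taken on the coorienting double cover if $Y$ is not cooriented.

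\emph{A free arc} is a maximal open interval of $D$ that is covered by one base and meets no other. \emph{A collapse} deletes a free arc together with the strip attached to it. We say that $Y$ is \emph{of thin type} if every regular leaf is a dense tree and $Y$ admits an infinite sequence of collapses.

\emph{The core} of a tree is the union of the lines properly embedded in it. It is empty for a one-ended tree and is a line for a two-ended one. Let $\mathcal C(Y)$ be the union of the cores of the regular leaves.

Each band defines an isometry between its bases. The orbits in $D$ of these isometries, restricted to the interiors of the bases, are called \emph{open orbits}. A regular leaf meets $D$ in one open orbit, and any leaf meets it in finitely many. We use two known facts.

\begin{itemize}
\item[(I)] (Imanishi's theorem, \cite[Theorem~3.1]{glp}.) For any union of bands, the complement of a finite invariant subset of $D$ is a disjoint union of finitely many open invariant sets. In each of them, either the open orbits have bounded cardinality, or all of them are dense. Sets of the second kind are called \emph{minimal components}.
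\item[(T)] (\cite{bf,gab}.) If $Y$ is of thin type, then all but finitely many leaves have one or two ends, uncountably many have two ends, and $\mathcal C(Y)$ is nowhere dense.
\end{itemize}

Until the end of Section~\ref{lr}, $Y$ is of thin type.

\subsection{Sections}

\emph{A section} is a closed horizontal arc $\sigma$ in a band, disjoint from the bases, whose interior meets the core of a two-ended regular leaf. In the cooriented case the next lemma follows from \cite[Proposition~4]{ds}; see also \cite{chr}.

\begin{lemma}\label{bounded}
The arcs of regular leaves that avoid a given section have bounded length.
\end{lemma}

\begin{proof}
We first check that an infinite branch of a regular leaf meets every non-empty open set $U\subset D$. The branch accumulates at some $y\in D$ from one side. Consider the images of $y$ under all compositions of band isometries defined on a half-neighborhood of $y$ on that side. There are infinitely many of them, since otherwise nearby leaves would be compact. So they include an infinite open orbit. It is dense by (I), as there is only one minimal component. Hence a half-neighborhood of $y$ is joined to $U$ by leaf paths of a fixed length. Starting such a path far from the root of the branch proves the claim.

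Let the interior of $\sigma$ contain a point $x$ of the core of a two-ended regular leaf $L$. We shrink $\sigma$ so that its endpoints are not in $L$. Let $Y'$ be obtained by deleting from the band the open strip of vertical arcs through the interior of $\sigma$. If the lemma fails, then $Y'$ has a minimal component $U$ by (I).

Both branches of $L$ at $x$ meet $U$, so some arc of $L$ through $x$ joins points $y_1,y_2\in U$. The leaf $L'$ of $Y'$ through $y_1$ visits every neighborhood of $y_1$ infinitely often. Thus infinitely many parallel copies of this arc start on $L'$, leave it, and end on other infinite leaves of $Y'$. Copies that start far apart leave $L'$ through different edges. The tree $L$ then has infinitely many ends, a contradiction.
\end{proof}

\subsection{Itineraries}

Fix a section $\sigma$. A leaf is \emph{generic} if it is regular, has at most two ends, and misses $\partial\sigma$. Its points are also called generic. Only countably many points of $\sigma$ are not generic.

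\emph{A crossing} is a point of $\sigma$ together with a vertical and a horizontal direction. The set $\hs$ of crossings consists of four copies of $\sigma$. We identify them isometrically with four disjoint intervals of $\mathbb R$ so that the chosen horizontal direction is positive.

An arc or a line embedded in a generic leaf is \emph{framed} if it is oriented and cooriented. Framed arcs are assumed to have their endpoints on $\sigma$. A framed arc or line meets $\sigma$ in a sequence of distinct crossings $x_j$. \emph{The letter} $a$ of the step from $x_j$ to $x_{j+1}$ consists of the two components of $\hs$ containing these crossings and of the number $t(a)=x_{j+1}-x_j$. The sequence of letters is \emph{the itinerary}. We extend $t$ to words additively. If one framed arc starts at the final crossing of another, then their union is a framed arc, because the leaf is a tree.

Let $J_a$ be the closure of the set of initial crossings of steps with letter $a$. By Lemma~\ref{bounded}, the steps form finitely many parallel families, each parametrized by the generic points of an interval with non-generic endpoints. Hence there are finitely many letters, and each $J_a$ is a finite union of closed intervals. For $x\in J_a$, the crossings $x$ and $x+t(a)$ lie on one leaf, and if it is generic they are joined by a step with letter $a$.

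Let $\mathcal Z\subset\hs^{\mathbb Z}$ be the closure of the set of crossing sequences $\zeta=(\zeta_j)$ of framed cores of generic leaves. If $\zeta\in\mathcal Z$ and $\zeta_0$ is generic, then by the previous paragraph $\zeta$ is the crossing sequence of an embedded line, which must be the core. Thus
\begin{equation}\label{unique}
\text{a sequence $\zeta\in\mathcal Z$ with generic $\zeta_0$ is determined by $\zeta_0$.}
\end{equation}
Fix a minimal non-empty closed shift-invariant subset $Z\subset\mathcal Z$, and put $\Omega=\{\zeta_0:\zeta\in Z\}$.

\begin{lemma}\label{minimal}
The core of every generic two-ended leaf has a framing whose crossing sequence lies in $Z$. A sequence in $Z$ is determined by its itinerary.
\end{lemma}

\begin{proof}
Let $x\in\sigma$ lie on such a core. By Lemma~\ref{bounded}, applied to small arcs around $x$, every sequence in $\mathcal Z$ comes arbitrarily close to a crossing at $x$. So there is $\zeta\in Z$ such that $\zeta_0$ is a crossing at $x$, and \eqref{unique} gives the first claim. Two sequences in $Z$ with the same itinerary differ by a constant. Both are dense in $\Omega$, so the constant is zero.
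\end{proof}

The set $\Omega$ is compact, infinite, and nowhere dense by (T). Its projection to $\sigma$ differs from $\mathcal C(Y)\cap\sigma$ by a countable set. Therefore
$$\dimh\mathcal C(Y)=1+\dimh\Omega,$$
and almost every leaf is one-ended if and only if $|\Omega|=0$.

Finite factors of the itineraries of elements of $Z$ are called \emph{words of $Z$}. For such a non-empty word $w$ we have $t(w)\ne0$. Let $\Omega_w$ be the set of $\zeta_0$ over all $\zeta\in Z$ that read $w$ starting from $\zeta_0$. Let $\delta_n$ be the largest diameter of $\Omega_w$ over the words of length $n$. By Lemma~\ref{minimal} and compactness, $\delta_n\to0$.

\begin{lemma}\label{convex}
If $w$ is a sufficiently long word of $Z$, then every generic point of the convex hull of $\Omega_w$ is the initial crossing of a framed arc with itinerary $w$.
\end{lemma}

\begin{proof}
Take $|w|$ so large that $\delta_{|w|}$ is less than the distance between any two components of any one of the sets $J_a$. If $ua$ is a prefix of $w$, then $\Omega_w+t(u)$ lies in a single component of $J_a$, and so does its convex hull.
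\end{proof}

\begin{definition}
\emph{The recurrence function} $R(n)$ of $\sigma$ is the least number such that each word of $Z$ of length $R(n)$ contains all words of $Z$ of length $n$. We call $Y$ \emph{linearly recurrent} if it has a section with $R(n)=O(n)$.
\end{definition}

The function $R$ is finite since $Z$ is minimal. By Lemma~\ref{minimal}, it is the recurrence function of the itinerary of any framed generic core.

\section{Linearly recurrent foliated 2-complexes}\label{lr}

\begin{theorem}\label{main}
Let $Y$ be a linearly recurrent union of bands of thin type and of rank $r$. Then almost every leaf of $Y$ is a one-ended tree. Moreover, $r\geqslant3$ and
$$1+\frac1{r-1}<\dimh\mathcal C(Y)\leqslant2.$$
\end{theorem}

The proof has three parts. We bound the overlaps of diverging bundles of cores. Then we show that some bundle is covered by two overlaps at infinitely many scales, which yields the statement about ends. These two parts apply to every union of bands of thin type. In the last part we estimate return times and obtain the dimension bound.

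\subsection{Overlaps are summable}

Two sequences in $Z$ \emph{agree within $n$} if their itineraries between the crossings numbered $-n$ and $n$ coincide. Otherwise they \emph{disagree within $n$}. Let $H_n(\zeta)$ be the convex hull of the points $\zeta'_0$, where $\zeta'\in Z$ agrees with $\zeta$ within $n$. It is a translate of the hull of $\Omega_w$ for a word $w$ of length $2n$, and it shrinks to $\zeta_0$ as $n$ grows. Put
$$\tau_n=\sup\,|H_{m+n}(\zeta)\cap H_{m+n}(\zeta')|,$$
where the supremum is over all $m\geqslant1$ and all $\zeta,\zeta'\in Z$ that disagree within $m$. This sequence is non-increasing.

\begin{lemma}\label{overlap}
We have $\sum_n\tau_n<\infty$.
\end{lemma}

\begin{proof}
We use the standard decomposition of a tree into longest paths. Regard a generic leaf $L$ as a locally finite tree whose edges are the points of $L\cap\sigma$ and whose vertices are the components of $L\setminus\sigma$. An edge $y$ outside the core has exactly one finite side. Let $d(y)$ be the largest number of edges in a simple path that begins with $y$ and runs into this side. If $d(y)>1$, let $s(y)$ be the second edge of such a longest path, chosen leftmost in $\sigma$ if there are several.

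The map $s$ is Borel and is an isometry on each of finitely many pieces. It is injective, since $y$ is the next edge on the way from $s(y)$ to infinity. So it preserves measure.

Call an edge \emph{initial} if it lies neither in the core nor in the image of $s$. Let $E_n\subset\sigma$ be the set of initial edges $y$ with $d(y)\geqslant n$. The sets $s^{n-1}(E_n)$, $n\geqslant1$, are pairwise disjoint, whence
$$\sum_n|E_n|\leqslant|\sigma|.$$
At any vertex, all edges but at most two are initial and lead from this vertex into their finite sides. The exceptions are the two core edges if the vertex is in the core. Otherwise they are the edge $y$ leading to infinity and the edge $s(y)$. Hence, if three paths of $n$ edges issue from a vertex in different directions, the first edge of one of them lies in $E_n$.

Let $\zeta,\zeta'$ disagree within $m$, let $n$ be large, and let $J=H_{m+n}(\zeta)\cap H_{m+n}(\zeta')$. By Lemma~\ref{convex}, a generic $z\in J$ is the middle crossing of two framed arcs with $2(m+n)$ steps, which follow $\zeta$ and $\zeta'$ respectively. Suppose that they differ in the forward direction, the other case being symmetric. They share the crossings $z=z_0,\ldots,z_i$ for some $i<m$, and then reach $z_{i+1}$ and $z'_{i+1}$ by steps with different letters. These two crossings lie at distinct points of $\sigma$, since an arc in a tree is determined by its endpoints.

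Thus $z_i$, $z_{i+1}$, $z'_{i+1}$ give three edges at one vertex, each beginning a path of at least $n$ edges. One of them lies in $E_n$. They are the images of $z$ under three isometries that do not depend on $z$. It follows that $|J|\leqslant3|E_n|$.
\end{proof}

\subsection{Tangled numbers}

\begin{definition}
A positive integer $n$ is \emph{tangled} if there are $\zeta,\zeta^1,\zeta^2\in Z$ and $m_1,m_2\leqslant2n$ such that $\zeta^i$ disagrees with $\zeta$ within $m_i$ for $i=1,2$, and
$$H_{3n}(\zeta)\subset H_{m_1+n}(\zeta^1)\cup H_{m_2+n}(\zeta^2).$$
\end{definition}

\begin{lemma}\label{tangled}
There are infinitely many tangled numbers.
\end{lemma}

\begin{proof}
Suppose that there are only finitely many. Call $\zeta\in Z$ \emph{a right limit at $p$} if $\zeta_0=p$ and $\zeta$ is a limit of sequences $\zeta''\in Z$ with $\zeta''_0>p$. We claim that each $p$ has at most one right limit.

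Let $\zeta,\zeta'$ be right limits at $p$ that disagree within $m$. For large $k$ we have
\begin{equation}\label{notnested}
H_{k+1}(\zeta)\not\subset H_k(\zeta'),\qquad H_{k+1}(\zeta')\not\subset H_k(\zeta),
\end{equation}
since otherwise $k-m$ would be tangled. In particular, neither of $H_k(\zeta)$, $H_k(\zeta')$ contains the other. So one of them is \emph{to the left}, in the sense that both its endpoints are smaller than the corresponding endpoints of the other.

If $H_k(\zeta)$ is to the left at stage $k$ and $H_{k+1}(\zeta')$ is to the left at stage $k+1$, then $H_{k+1}(\zeta)\subset H_k(\zeta')$, contrary to \eqref{notnested}. The opposite switch is excluded in the same way. We may therefore assume that $H_k(\zeta)$ is to the left for all large $k$. Since $p\in H_k(\zeta')$, this gives
\begin{equation}\label{rightpart}
H_k(\zeta)\cap[p,\infty)\subset H_k(\zeta').
\end{equation}

Choose $\zeta''$ close to $\zeta$ with $\zeta''_0>p$. Let $k$ be the largest number within which they agree, and put $n=k-m$. We can make $k$ arbitrarily large, so that $k+1\leqslant2n$. The intervals $H_{k+1+n}(\zeta)$ and $H_{k+1+n}(\zeta'')$ lie in $H_k(\zeta)$, and their right endpoints are at least $p$. Take the one with the larger left endpoint, or either one in case of a tie. Its points not exceeding $p$ lie in the other interval, and its remaining points lie in $H_{m+n}(\zeta')$ by \eqref{rightpart}. The sequences $\zeta,\zeta''$ disagree within $k+1$, and both disagree with $\zeta'$ within $m$. So $n$ is tangled. This contradiction proves the claim, and the same argument applies to left limits.

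By the claim and the compactness of $Z$, the letters of the two steps adjacent to $\zeta_0$ are constant when $\zeta_0$ ranges over a small punctured half-neighborhood of any point of $\hs$. Hence there is a finite set $F\subset\hs$ such that these two letters depend only on the component of $\hs\setminus F$ containing $\zeta_0$.

\emph{A gap} is a component $(x,y)$ of $\hs\setminus\Omega$ with $x,y\in\Omega$. Call it \emph{exceptional} if its closure meets $F$ or one of the sets $F-t(a)$. There are finitely many exceptional gaps. If $G$ is not exceptional, then the steps leaving its two endpoints have the same letter $a$, so $G+t(a)$ has its endpoints in $\Omega$. A step arriving at a point of $\Omega$ inside $G+t(a)$ would also have letter $a$ and would start inside $G$. Thus $G+t(a)$ is again a gap.

Since $\Omega$ is infinite and nowhere dense, there are arbitrarily short gaps. Start with one that is shorter than all exceptional gaps, and iterate. We obtain infinitely many gaps of equal length. They are distinct, because their left endpoints are the successive terms of a sequence in $Z$. This is impossible.
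\end{proof}

Let $n^+$ denote the least tangled number that is not smaller than $n$.

\begin{proposition}\label{series}
Let $Y$ be a union of bands of thin type. If, for some section,
$$\sum_{n=1}^\infty\frac1{R(6n^+)}=\infty,$$
then almost every leaf of $Y$ is one-ended. This condition holds whenever $R(n)=O(n)$.
\end{proposition}

\begin{proof}
Suppose that $|\Omega|>0$. By \eqref{unique}, the formula $\nu(E)=|\{\zeta_0:\zeta\in E\}|$ defines a Borel measure on $Z$. It is shift-invariant, since the shift moves $\zeta_0$ by a translation on each one-letter cylinder. For a word $w$ of length $n$, the space $Z$ is covered by $R(n)$ shifts of the cylinder of $w$. Hence $|\Omega_w|\geqslant|\Omega|/R(n)$.

If $n$ is tangled and $\zeta$ is as in the definition, we get
$$|\Omega|/R(6n)\leqslant|H_{3n}(\zeta)|\leqslant2\tau_n.$$
So $|\Omega|/R(6n^+)\leqslant2\tau_{n^+}\leqslant2\tau_n$ for all $n$, and the series converges by Lemma~\ref{overlap}.

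Finally, let $R(n)\leqslant Cn$. For each tangled $m$, the terms with $m/2<n\leqslant m$ add up to at least $1/(12C)$. The series diverges by Lemma~\ref{tangled}.
\end{proof}

\subsection{Finalizing the proof of Theorem~\ref{main}}

Assume from now on that $R(n)\leqslant Cn$, where $C$ is an integer. We already know that $|\Omega|=0$.

\emph{A return word to $u$} is the part of an itinerary between the beginnings of two consecutive occurrences of $u$. A word is \emph{closed} if it starts and ends in the same component of $\hs$. Return words are closed. If $w$ is closed, then $t(w)$ is a period, as one sees by closing up the arc along $\sigma$.

\begin{lemma}\label{separation}
There is an integer $C_1$ such that, for all large $n$, every closed word $u$ of $Z$ with $1\leqslant|u|\leqslant n$ satisfies $|t(u)|\geqslant\delta_{C_1n}$.
\end{lemma}

\begin{proof}
Put $C_1=C(C+1)$ and suppose that $|t(u)|<\delta_{C_1n}$. Let $v$ be a return word to $u$. Then $vu$ begins with $u$ and is a prefix of a word $w$ of $Z$ of length $(C+1)n$. Every word of $Z$ of length $C_1n$ contains $w$, so the diameter of $\Omega_w$ is at least $\delta_{C_1n}$.

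Choose $z$ such that $z$ and $z+t(u)$ are generic points of the hull of $\Omega_w$. By Lemma~\ref{convex}, both $vu$ and $uv$ are itineraries of arcs from $z$ to $z+t(u)+t(v)$. The leaf is a tree, so $uv=vu$. Thus all return words to $u$ are powers of one word $u_0$, and the itineraries are periodic. Since $t(u_0)\ne0$, the crossing sequences are unbounded, which is absurd.
\end{proof}

The next estimate is well known for linearly recurrent sequences; see \cite{lp}. We include the short proof.

\begin{lemma}\label{deviation}
There is $\kappa\in(0,1)$ such that every additive real function $\varphi$ on words satisfies $\varphi(w)=\overline\varphi\,|w|+O(|w|^{1-\kappa})$ on the words of $Z$, with some constant $\overline\varphi$.
\end{lemma}

\begin{proof}
Let $M(n)$ and $m(n)$ be the maximum and the minimum of $\varphi(w)/|w|$ over the words of $Z$ of length at least $n$. Both are attained at lengths in $[n,2n)$. Put $C_2=2C+2$. A word with length in $[C_2n,2C_2n)$ can be written as $w_1uw_2$, where $u$ realizes $m(n)$ and $|w_1|,|w_2|\geqslant n$. Hence
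$$M(C_2n)-m(C_2n)\leqslant\Bigl(1-\frac1{2C_2}\Bigr)\bigl(M(n)-m(n)\bigr),$$
and it remains to iterate.
\end{proof}

Identify the group generated by the numbers $t(a)$ with a lattice in a real vector space, and extend its inclusion in $\mathbb R$ to a linear form $t$. Let $z(w)$ be the lattice vector corresponding to $t(w)$. By Lemma~\ref{deviation}, $z(w)=|w|\,\overline z+O(|w|^{1-\kappa})$ for a fixed vector $\overline z$.

Fix an itinerary and let $u_n$ be the word formed by its first $n$ letters. Let $V_n$ be the span of the vectors $z(v)$ over the return words $v$ to $u_n$. A return word to $u_{n+1}$ is a product of return words to $u_n$. So these spaces decrease and stabilize at a space $V$, of dimension $s\leqslant r$. Return words to $u_n$ satisfy
$$|v|\leqslant Cn,\qquad0<|t(v)|\leqslant\delta_n.$$
As $\delta_n\to0$, it follows that $s\geqslant2$, that their lengths tend to infinity, and that $\overline z\in V\cap\ker t$.

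Choose coordinates in $V$ such that the first one is $t$ and $\overline z$ lies on the second axis. Take $s$ return words to $u_n$ with independent vectors. Their determinant is bounded away from zero, since they are lattice vectors. Their first coordinates are $O(\delta_n)$, the second ones are $O(n)$, and the others are $O(n^{1-\kappa})$. Consequently,
$$\delta_n\geqslant\mathrm{const}\cdot n^{-\beta},\qquad\beta=1+(1-\kappa)(s-2).$$

By Lemma~\ref{separation}, there is $c>0$ such that, for large $n$, a sequence in $Z$ visits an interval $J\subset\hs$ of length less than $cn^{-\beta}$ at most once in $n$ consecutive steps. So the image in $\Omega$ of a shift-invariant probability measure gives every interval $J$ mass $O(|J|^{1/\beta})$. If $s=2$, then $\beta=1$, contrary to $|\Omega|=0$. Therefore $3\leqslant s\leqslant r$ and $\beta<r-1$. The mass distribution principle gives $\dimh\Omega\geqslant1/\beta>1/(r-1)$. Theorem~\ref{main} is proved.

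\section{Self-similar foliated 2-complexes}\label{ss}

\begin{proposition}\label{selfsimilar}
Let $(X,\omega)$ satisfy the hypotheses of \cite[Theorem~1]{ds}: it is annulus-free and of thin type, and its associated oriented $G(X)$-tree is self-similar. Then $X$ has a linearly recurrent model.
\end{proposition}

Theorem~\ref{main} therefore applies to these complexes. Together with the upper bound of \cite{ds}, it narrows the interval $(1,2)$ obtained there to $(1+1/(r-1),2)$, where $r$ is the rank of the group of periods of $\omega$.

\emph{The first return correspondence} on a horizontal arc relates two sides of points of the arc if they are joined by a leaf arc that has no other point on it. We use the following output of \cite[Section~3]{ds}. Finitely many collapses turn some model of $X$ into a union of bands $Y$ having a horizontal arc $\sigma$, with an endpoint $p$ on a vertical side of its band, such that:
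\begin{itemize}
\item[(a)] no point of $\sigma$ lies on a simple closed curve in a leaf ($Y$ is reduced and $p$ lies on a free edge, \cite[Subsection~3.1]{ds});
\item[(b)] for some $\lambda>1$, the homothety $f$ with center $p$ and ratio $1/\lambda$ takes the first return correspondence on $\sigma$ to that on $f(\sigma)$, possibly after exchanging the two sides \cite[Proposition~6]{ds};
\item[(c)] every subarc of $\sigma$ with endpoint $p$ cuts all but finitely many leaves into bounded pieces \cite[Lemma~8]{ds}, and so is a section.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{selfsimilar}]
Collapses do not change the cores of regular leaves, so it suffices to treat $Y$. All leaves are cooriented by $dx$. Choose a subarc $\sigma_0\subset\sigma$ with endpoint $p$ whose other endpoint is outside the closure of $\mathcal C(Y)$. Put $\sigma_k=f^k(\sigma_0)$. The itinerary and the number of steps of an arc with respect to $\sigma_k$ will be called its \emph{$k$-itinerary} and its \emph{$k$-length}. Let $R$ be the recurrence function of $\sigma_0$.

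We claim that there is $m$ such that two subarcs of a framed generic core that have the same $1$-itinerary, of length at least $m$, have the same $0$-itinerary. Otherwise, since $\delta_n\to0$ for $\sigma_1$, there are core arcs $\alpha_n,\alpha_n'$ of $1$-length one with equal letters and different $0$-itineraries, such that the distance between their initial crossings tends to zero. After passing to a subsequence, each of the two sequences consists of parallel arcs with a fixed $0$-itinerary, and they converge to leaf paths $\alpha,\alpha'$ with common endpoints.

These paths are embedded, since by coorientation a closed subpath would persist in the parallel arcs. They miss the endpoint of $\sigma_0$ other than $p$, and $p$ lies on a side of the band. So their crossings with $\sigma_0$ are exactly the limits of those of $\alpha_n,\alpha'_n$. But by (a) the paths $\alpha$ and $\alpha'$ cross $\sigma_0$ at the same points, in the same order and in the same directions. This contradiction proves the claim.

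The first return correspondence determines which points of the arc lie on one leaf. For a leaf that is a tree, it also determines the crossing sequences of embedded lines. So, after countably many leaves are discarded, $f$ induces a permutation of the two-ended leaves, and it takes the crossing sequence of a core with $\sigma_k$ to the crossing sequence of the image core with $\sigma_{k+1}$, for all $k$ at once and up to exchanging the sides.

Fix a framed core $\gamma$ of a remaining leaf. By the previous paragraph, its $k$-itinerary has recurrence function $R$ for every $k$. Its subarcs of $(k+1)$-length one have $k$-length at most $q$, with $q$ independent of $k$. By the claim and induction, two subarcs of $\gamma$ with the same $k$-itinerary, of length at least $m$, have the same $0$-itinerary.

Let $N_k$ be the largest $0$-length of a subarc of $\gamma$ of $k$-length $m$. Then $N_0=m$ and $N_{k+1}\leqslant qN_k$. Also $N_k\to\infty$, since the jumps on $\sigma_k$ are non-zero and tend to zero. Every subarc of $k$-length $R(m)$ has $0$-length at least $N_k$.

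Given $n>m$, take the least $k$ with $N_k\geqslant n$, so that $N_k\leqslant qn$. A subarc of $0$-length $n$ is contained in one of $k$-length $m'=R(m)+2$. The $k$-itinerary of the latter, and hence its $0$-itinerary, is repeated in every subarc of $k$-length $R(m')$. Any subarc of $0$-length $(R(m')+2)N_k$ contains such a subarc. Thus $R(n)\leqslant(R(m')+2)qn$.
\end{proof}

\section{Examples showing that Theorem~\ref{main} is sharp}\label{examples}

\begin{theorem}\label{twoends}
Let $h(n)\to\infty$. There is a cooriented union of three bands of thin type in which almost every leaf is two-ended, and which has a section with $R(n)\leqslant nh(n)$ for all large $n$. Moreover, the exponents of the powers occurring in the itineraries of generic cores for this section are bounded.
\end{theorem}

\begin{theorem}\label{range}
For every $r\geqslant3$ and every $d\in\bigl(1+\frac1{r-1},2\bigr]$ there is a cooriented linearly recurrent union of bands $Y$ of thin type and of rank at most $r$ with $\dimh\mathcal C(Y)=d$.
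\end{theorem}

Both theorems will be derived from Lemma~\ref{towers} below.

\subsection{Interval translation maps}

\emph{An interval translation map} \cite{bk} is a map $T$ of a half-open interval $D$ to itself that is a translation on each of the consecutive half-open intervals $\Delta_1,\ldots,\Delta_N$ partitioning $D$. We assume $N\geqslant3$. Joining each $\Delta_i$ to $T\Delta_i$ by a band gives a union of bands $Y(T)$ of rank at most $N$.

We write $T\to T'$, and speak of \emph{a move}, if the following holds:
\begin{enumerate}
\item every orbit of $T$ enters a subinterval $D'\subset D$ in bounded time;
\item the first return map $T'$ to $D'$ is an interval translation map with intervals $\Delta'_1,\ldots,\Delta'_N$;
\item before returning, all points of $\Delta_j'$ visit the intervals $\Delta_i$ according to the same word $\theta(j)$;
\item \emph{the floors} $T^s\Delta'_j$, $0\leqslant s<|\theta(j)|$, $1\leqslant j\leqslant N$, are pairwise disjoint.
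\end{enumerate}
The floors with a given $j$ form \emph{a tower}. The matrix $M$ of the move has the number of letters $i$ in $\theta(j)$ as its $(i,j)$ entry. A composition of moves is a move, and we write compositions from left to right. A move is \emph{good} if the words $\theta(j)$ begin with the same letter and each of them contains all letters. A good move followed by any move is good.

\begin{lemma}\label{towers}
Let $T_0\to T_1\to\ldots$ be good moves with substitutions $\theta_0,\theta_1,\ldots$, and suppose that no $T_k\colon D_k\to D_k$ is onto. Let $q_k=\max_j|\theta_k(j)|$. Let $K_k$ be the union of the floors of $T_0\to T_k$, and let $\lmin_k,\lmax_k$ be the least and the greatest heights of its towers. Put $Y=Y(T_0)$ and $K=\bigcap_kK_k$. Then:
\begin{enumerate}
\item[(i)] $Y$ is of thin type, and $\mathcal C(Y)\cap D_0$ differs from $K$ by a countable set;
\item[(ii)] for a section spanning a band, $R(n)\leqslant Cn\max\{q_k^4:k\leqslant\log_2n+C\}$, where $C$ depends only on $q_0$;
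\item[(iii)] if the $q_k$ are bounded, then $Y$ is linearly recurrent and
$$\dimh\mathcal C(Y)=1+\liminf_{k\to\infty}\frac{\log\lmax_k}{\log(1/|D_k|)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The floors and words of $T_0\to T_k$ are said to have level $k$. We have
$$\lmax_k\leqslant\lmin_{k+1},\qquad\lmax_{k+1}\leqslant q_k\lmax_k,\qquad\lmin_k\geqslant2^k,\qquad\lmin_k|D_k|\leqslant|K_k|\leqslant|D_0|.$$

(i) For each $k$, every orbit eventually stays in $K_k$ and visits each floor of level $k$ infinitely often. So there are no periodic orbits, and regular leaves are infinite trees. All orbits have the same infinite limit set $\bigcap_k\overline{K_k}$. Since minimal components are finite unions of intervals, there is only one, and regular leaves are dense by (I).

A point of $D_0$ on a regular leaf lies in the core if and only if it has an infinite backward orbit. A bi-infinite orbit visits $D_k$ with bounded gaps, so it lies in $K_k$. Conversely, a point of $K$ has arbitrarily long backward orbits unless it lies on the forward orbit of a point of $\bigcap_kD_k$, and there is at most one point in this intersection. This proves the assertion about $K$.

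Suppose that a sequence of collapses ends in a complex without free arcs. The total width of its bands equals the length of its support, as it does for $Y$. Hence all but finitely many points of the support lie in exactly two bases, and $K$ is a finite union of intervals up to a countable set. Every floor contains uncountably many points of $K$. So, for large $k$, each tower of level $k$ has a floor contained in $K$ up to a countable set. As the floors are disjoint, the backward orbits of its points descend to the base of this tower, and they visit $D_k$ before that. Thus $T_k$ is onto, a contradiction.

(ii) The coding of a bi-infinite orbit is a concatenation of words of level $k$, for every $k$. Take the least $k$ with $\lmin_k\geqslant n$. All words of level $k+1$ begin with the same word $w_0$ of level $k$. So a factor of length $n$ lies in $ww_0$ for some word $w$ of level $k+1$. Every word of level $k+2$ has $w$ as a constituent, so the factor occurs in every factor of length $3\lmax_{k+2}$. For $k\geqslant2$ we have $\lmax_{k-2}\leqslant\lmin_{k-1}<n$, whence
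$$3\lmax_{k+2}\leqslant3q_{k-2}q_{k-1}q_kq_{k+1}\,n,\qquad k\leqslant\log_2n+1.$$
The itinerary for a section spanning the $i$th band is obtained by cutting the coding at the letters $i$ and recording the displacement along each piece. The pieces have length at most $2q_0$, and (ii) follows.

(iii) The set $K$ is covered by $N\lmax_k$ intervals of length $|D_k|$, which gives the upper bound. Let $\nu$ be a weak limit of the empirical measures of a bi-infinite orbit. It is carried by $\bigcap_k\overline{K_k}$, which differs from $K$ by a countable set. A floor of level $k$ contains a floor of each tower of level $k+1$, so its length is at least $|D_{k+1}|$. An open interval $J$ with $|D_{k+2}|\leqslant|J|<|D_{k+1}|$ therefore meets at most two floors of level $k$, and $\nu(J)\leqslant2/\lmin_k=O(1/\lmax_{k+2})$. The mass distribution principle gives the lower bound.
\end{proof}

In each of the two families below, the parameters range over a cone, and a move expresses the old parameters as linear functions of the new ones. These linear maps send non-zero vectors of the closed cone to non-zero vectors of it. By compactness of the projectivized cone, any infinite sequence of moves has a compatible sequence of non-zero parameter vectors. The vectors of interval lengths satisfy $x\geqslant Mx'$. So all lengths are positive if the sequence is a concatenation of good moves, and then the sequence is realized by actual maps.

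\subsection{A union of three bands with two-ended typical leaves}

For $a,b,c>0$ and $0\leqslant g\leqslant c$, let $T(a,b,c,g)$ act on $[0,a+b+c)$, with intervals of lengths $a,b,c$ whose images are
$$[b+c,\,a+b+c),\qquad[c-g,\,b+c-g),\qquad[0,c),$$
respectively. For $g=0$ this is an interval exchange, and for $g>0$ it is not onto. The following moves $T(a,b,c,g)\to T(a',b',c',g')$ are variants of the Rauzy induction; compare the induction for double rotations in \cite{sia}.
$$\begin{array}{c|l|l|l}
&(a,b,c,g)&D'&\theta(1),\ \theta(2),\ \theta(3)\\\hline
\mathsf A&(a'+b'+c',\ b',\ c',\ g')&\Delta_1&1,\ 12,\ 13\\
\mathsf B&(a'+b'+c',\ a'+2b'+g',\ c',\ g')&\Delta_1&12,\ 122,\ 13\\
\mathsf C&(a',\ b',\ a'+b'+c',\ g')&\Delta_3&31,\ 32,\ 3\\
\mathsf S&(a',\ b',\ a'+b'+c',\ a'+b'+g')&[0,c)&13,\ 2,\ 3
\end{array}$$
The table is checked directly from the three translations $b+c$, $c-g-a$, $-a-b$. The floors outside $D'$ are $\Delta_2,\Delta_3$ for $\mathsf A$, and $\Delta_1,\Delta_2$ for $\mathsf C$. For $\mathsf S$ the only such floor is $T\Delta_1$. For $\mathsf B$ they are $\Delta_3$, the interval $[a,a+b')$, and two intervals of lengths $a',b'$ that make up $[a+b'+g,a+b)$. All four matrices $M$ have determinant one.

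The substitution of $\mathsf{CA}$ sends $1,2,3$ to $31$, $3132$, $313$. So all words of $\mathsf{BCA}$ begin with $1312$, and the moves
$$\mathsf P=\mathsf{BCA},\qquad\mathsf Q_m=\mathsf B(\mathsf{CA})^m\,\mathsf S\,(\mathsf{CA})^m\quad(m\geqslant1)$$
are good. If $\mathsf S$ occurs infinitely often, then $g>0$ at every stage, and Lemma~\ref{towers} applies.

\begin{lemma}\label{loss}
A sequence of moves $\mathsf P^n\mathsf Q_m$ multiplies the total length of the floors in $D_0$ by at least $\exp(-10\cdot2^{-m})$.
\end{lemma}

\begin{proof}
With $x=(a,b,c)$, each move in the table satisfies $Mx'\geqslant(1-\eta)x$ coordinatewise. Here $\eta=0$ for $\mathsf A$ and $\mathsf C$, $\eta=g/b$ for $\mathsf B$, and $\eta=b/c$ for $\mathsf S$. Whatever the heights of the towers are, the move multiplies the total length of the floors by at least $1-\eta$.

For the move $\mathsf{CA}$ we have $b=b'$, $g=g'$, $a\geqslant c'$, and $c\geqslant2(c'+b')$. The move $\mathsf S$ is followed by $m$ such pairs, so its $\eta$ is at most $2^{-m}$. Just before $\mathsf S$ we have $c\geqslant g$, and $\mathsf B$ changes neither $c$ nor $g$. So a move $\mathsf B$ that is separated from $\mathsf S$ by $j$ pairs $\mathsf{CA}$ has $a'\geqslant2^{j-1}g$, and its $\eta$ is at most $1/(2^{j-1}+1)$. The numbers $j$ are distinct and not less than $m$. Thus each $\eta$ is at most $1/2$, and their sum is at most $5\cdot2^{-m}$. It remains to use $1-\eta\geqslant e^{-2\eta}$.
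\end{proof}

\begin{proof}[Proof of Theorem~\ref{twoends}]
Apply Lemma~\ref{towers} to
$$\mathsf P^{n_1}\mathsf Q_1\,\mathsf P^{n_2}\mathsf Q_2\,\mathsf P^{n_3}\mathsf Q_3\ldots,\qquad n_i\geqslant1,$$
and take a section spanning the first band. The move $\mathsf Q_i$ has index $k\geqslant n_i$, and its $q_k$ depends only on $i$. So, if the $n_i$ grow fast enough, $R(n)\leqslant nh(n)$ for all large $n$.

By Lemma~\ref{loss}, $|K|>0$. Hence the set $E\subset D_0$ of points on two-ended leaves has positive measure. To show that it has full measure, we consider its cohomology class, as A.\,Katok does for flows on surfaces \cite{kat}. Put $F(x)=|E\cap[0,x]|$. The difference $F(T_0x)-F(x)$ is a constant $s_i$ on each $\Delta_i$. Let $t_i$ be the translations of $T_0$.

Each column $z$ of the matrix of $T_0\to T_k$ describes an orbit segment that starts and ends in $D_k$. So $|t\cdot z|$ and $|s\cdot z|$ are at most $|D_k|$. If the vectors $s$ and $t$ were independent, the determinant of this matrix, which equals one, would be $O(\lmax_k|D_k|^2)$. But right after a move $\mathsf P$ we have $\lmax_k=O(\lmin_k)=O(1/|D_k|)$, and $|D_k|\to0$. Thus $s=\alpha t$ for some $\alpha$. The continuous function $F(x)-\alpha x$ is constant on regular leaves, hence constant. The indicator of $E$ is then equal to $\alpha$ almost everywhere, and $E$ has full measure.

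It remains to bound the powers. The first move $\mathsf B$ induces on $\Delta_1$, and the three translations of the induced map are distinct. So the itinerary of a core is the coding of an orbit of that map. The subsequent moves split into groups $\mathsf{CA}$, $\mathsf{CAB}$, $\mathsf{CAS}$. The substitution of each group sends every letter to a word of length at most $10$ that begins with $31$.

Let $w_j$ be the substitution of the first $j$ groups, and put $v_j=w_j(31)$. All four moves preserve the inequality $|w(2)|\leqslant|w(1)|+|w(3)|$. Therefore every $w_{j+1}(i)$ begins with $v_j$ and has length at most $10|v_j|$. It follows that every factor of the coding of length $20^3|v_j|$ contains $v_{j+2}$, and with it $w_{j+1}(3)\,w_{j+1}(1)\,v_j$.

Let $u$ be a primitive word and take the least $j$ with $|v_j|\geqslant|u|$, so that $|v_j|\leqslant20|u|$. If the power of $u$ with exponent $20^4$ occurs, then it contains $w_{j+1}(3)\,w_{j+1}(1)\,v_j$. These three factors all begin with $v_j$, so their positions are congruent modulo $|u|$. Then $w_{j+1}(3)$ and $w_{j+1}(1)$ are powers of one word. This is impossible, since the matrix of $w_{j+1}$ is invertible.
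\end{proof}

\subsection{Prescribing the dimension}

\begin{proof}[Proof of Theorem~\ref{range}]
For $d=2$ use the sequence $\mathsf P\mathsf Q_1\mathsf P^2\mathsf Q_1\mathsf P^3\mathsf Q_1\ldots$. The $q_k$ are bounded, and Lemma~\ref{loss} gives $\lmax_k|D_k|\geqslant|K_k|\geqslant e^{-O(\sqrt k)}$. Since $|D_k|\leqslant2^{-k}|D_0|$, Lemma~\ref{towers}(iii) yields dimension two.

For $d<2$ we use the maps and the induction of Bruin and Troubetzkoy \cite{bt} ($r=3$) and of Bruin \cite{bru} (any $r$). The intervals have lengths $x_1,\ldots,x_r$. Each of the first $r-1$ intervals is translated to the right end of $D$, and the last one to the left end. For an integer $p\geqslant1$, the move $\mathsf E_p$ has $D'=D\setminus\Delta_1$ and is given by
\begin{gather*}
x_1=(p-1)|D'|+x'_{r-1},\qquad x_{i+1}=x'_i\quad(i\leqslant r-2),\qquad x_r=x'_{r-1}+x'_r,\\
\theta(i)=i+1\quad(i\leqslant r-2),\qquad\theta(r-1)=r1^p,\qquad\theta(r)=r1^{p-1},
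\end{gather*}
where $|D'|=x'_1+\ldots+x'_r$. Indeed, $\Delta_r$ is sent to the left end of $D$ and then advances through $\Delta_1$ by steps of size $|D'|\geqslant x_r$. None of these maps is onto, since $T\Delta_1$ and $T\Delta_2$ overlap. For $p\geqslant2$ the move $\mathsf E_p^{2r}$ is good.

For a good composition $\mathsf U$ of these moves, let $M_{\mathsf U}$ be its matrix and let $W_{\mathsf U}\geqslant M_{\mathsf U}$ be the matrix expressing $x$ through $x'$. Let $\mu_{\mathsf U}$ and $\lambda_{\mathsf U}$ be their Perron eigenvalues.

The move $\mathsf E_p$ satisfies $|D|\geqslant p|D'|$. Give each letter $i<r$ the weight $p^{i/(r-1)}$, and the letter $r$ the weight $p$. Then $\theta$ multiplies weights by at most $1+p^{1/(r-1)}$. So, for $\mathsf U=\mathsf E_p^{2r}$ with $p$ large,
$$\frac{\log\mu_{\mathsf U}}{\log\lambda_{\mathsf U}}\leqslant\frac{\log(1+p^{1/(r-1)})}{\log p}<d-1.$$

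For $\mathsf E_1$ the two matrices coincide, and their powers are unbounded. Let $\mathsf V=\mathsf E_2^{2r}\mathsf E_1^n$. The matrix of $\mathsf E_2^{2r}$ is positive, so $W_{\mathsf V}\leqslant\mathrm{const}\cdot M_{\mathsf V}$ uniformly in $n$, and $\mu_{\mathsf V}\to\infty$ as $n\to\infty$. For $n$ large we get $\log\mu_{\mathsf V}/\log\lambda_{\mathsf V}>d-1$.

Choose $\alpha\in(0,1)$ such that the numbers
$$\chi=\alpha\log\mu_{\mathsf U}+(1-\alpha)\log\mu_{\mathsf V},\qquad\psi=\alpha\log\lambda_{\mathsf U}+(1-\alpha)\log\lambda_{\mathsf V}$$
satisfy $\chi/\psi=d-1$. Concatenate the sequences $\mathsf U^{\lfloor\alpha i\rfloor}\mathsf V^{i-\lfloor\alpha i\rfloor}$ for $i=1,2,\ldots$. All entries of a power of a positive matrix are comparable with the same power of its Perron eigenvalue. Hence, after $k$ of the moves $\mathsf U,\mathsf V$,
$$\log\lmax_k=k\chi+O(\sqrt k),\qquad\log(1/|D_k|)=k\psi+O(\sqrt k).$$
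Lemma~\ref{towers}(iii) completes the proof.
\end{proof}

\begin{remark}
For $r=3$ and $d$ close to $2$, the dimension of $K$ exceeds the bound $0.84955\ldots$ stated for this family in Theorem~10 of the arXiv version of \cite{bt}. The argument given there bounds a product of matrices by the product of their spectral radii. This fails for long runs of $\mathsf E_1$, whose matrix has spectral radius one and unbounded powers.
\end{remark}

\end{document}
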